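\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\wei}{\mathfrak{w}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Graphs with no long claws: A short proof of the analog of the Gy\'{a}rf\'{a}s path argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{long claw} $S_{t,t,t}$ consists of three paths with $t$ edges each, glued at a common end.
Bourneuf, Masa\v{r}\'{i}kov\'{a}, Nadara, and Pilipczuk [MFCS 2025] showed that every vertex-weighted $S_{t,t,t}$-free graph has at most $3t+11$ closed neighborhoods whose removal leaves a rigid extended strip decomposition in which no particle carries more than half of the total weight.
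Both can be found in polynomial time.

We give a short proof of this theorem, with $3t+6$ in place of $3t+11$.
It needs neither of the two technical parts of the original proof: the procedure that makes an arbitrary decomposition rigid, and the description of how an induced path runs through a decomposition.
\end{abstract}

\section{Introduction}\label{sec:intro}

In \textsc{Maximum Weight Independent Set} (\textsc{MWIS}) one looks for a heaviest set of pairwise nonadjacent vertices in a vertex-weighted graph.
Alekseev~\cite{Alekseev} showed that forbidding one induced subgraph leaves the problem NP-hard, except possibly when all components of the forbidden graph are paths or subdivided claws.
This singles out $P_t$-free graphs and $S_{t,t,t}$-free graphs.
Quasipolynomial-time algorithms are known for both~\cite{GL,GLMPPR}, and both algorithms rest on a way of breaking the graph apart by deleting few neighborhoods.

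For $P_t$-free graphs this is done by the path argument of Gy\'{a}rf\'{a}s~\cite{Gyarfas}, in the following well-known form (see~\cite{Bacso} and~\cite[Lemma~5.3]{CPPT}).

\begin{theorem}[Gy\'{a}rf\'{a}s path]\label{thm:gyarfas}
There is a polynomial-time algorithm that takes a graph $G$ with nonnegative vertex weights and returns an induced path $Q$ such that no component of $G-N[V(Q)]$ carries more than half of the total weight.
\end{theorem}

In a $P_t$-free graph the path $Q$ is short.
In $S_{t,t,t}$-free graphs, a bounded number of neighborhoods need not form a balanced separator, as line graphs of cliques show.
The remedy is to replace components by the \emph{particles} of an \emph{extended strip decomposition} (defined in Section~\ref{sec:prelim}), on which an algorithm for \textsc{MWIS} can also recurse~\cite{CPPT}.
Majewski et al.~\cite{Majewski} obtained such a decomposition with particles of at most half the weight after deleting $\Oh(t\log n)$ neighborhoods from an $n$-vertex graph.
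Bourneuf, Masa\v{r}\'{i}kov\'{a}, Nadara, and Pilipczuk~\cite{BMNP} lowered this number to $3t+11$.
Their theorem is an ingredient of the recent polynomial-time algorithm of Chudnovsky and Rz\k{a}\.{z}ewski~\cite{CR} for \textsc{MWIS} in graphs with no long claw and no large induced biclique.

\medskip
\noindent\textbf{Our Contribution.}
We give a short proof of the theorem of~\cite{BMNP}. The constant improves slightly along the way.

\begin{restatable}{theorem}{maintheorem}\label{thm:main}
There is a polynomial-time algorithm that takes a graph $G=(V,E)$, weights $\wei\colon V\to\mathbb{Z}_{\geq 0}$, and an integer $t\geq 1$, and returns either
\begin{itemize}
\item an induced copy of $S_{t,t,t}$ in $G$, or
\item a set $\cS\subseteq V$ with $|\cS|\leq 3t+6$ and a rigid extended strip decomposition of $G-N[\cS]$ in which all particles have weight at most $\wei(V)/2$.
\end{itemize}
\end{restatable}

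We use the same two black boxes as~\cite{BMNP}, namely Theorem~\ref{thm:gyarfas} and the three-in-a-tree theorem of Chudnovsky and Seymour~\cite{CS}, and we prove everything else.
We also keep the central idea of~\cite{BMNP}: put one terminal near the start of a minimal Gy\'{a}rf\'{a}s path and two near its end, and compare a heavy particle with the heavy component that exists until the last vertex of the path is added.
Two changes remove most of the remaining work.

The first concerns the graph passed to the three-in-a-tree theorem.
In~\cite{BMNP} it contains the three legs of the prospective claw, and the terminals are their tips.
The legs must later be deleted from the decomposition, which may destroy rigidity.
Restoring it takes a relaxed kind of decomposition, several rounds of rewriting, and a separate argument for particles that become too heavy in the process.
We leave the legs outside the graph and take as terminals the vertices at which they are attached.
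Then only the terminals have to be deleted.
They lie on pendant edges of the decomposition, where rigidity is repaired at once and at no cost in weight.
(Extending the returned tree by paths outside the queried graph also appears, in a different setting, in~\cite{GLMPPR}.)

The second concerns a heavy particle.
The proof in~\cite{BMNP} determines how an induced path between two terminals traverses the decomposition, and then splits into cases according to whether the path enters the particle.
We replace all of this by one application of a lemma of Chudnovsky, Pilipczuk, Pilipczuk, and Thomass\'{e}~\cite[Lemma~6.8]{CPPT} about three non-touching paths.
Majewski et al.~\cite{Majewski} apply that lemma to pieces of the Gy\'{a}rf\'{a}s path and recurse.
We let the heavy component play the role of one of the three paths, and no recursion is needed.
A short proof of the lemma is included.

We mention that Chudnovsky, Codsi, Lokshtanov, Milani\v{c}, and Sivashankar~\cite{CCLMS}, independently of~\cite{BMNP}, obtained a closely related separator theorem for $S_{t,t,t}$-free graphs that also exclude line graphs of subdivided walls.
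They too work with a minimal Gy\'{a}rf\'{a}s path, its heavy component, and the lemma of~\cite{CPPT}.
Their argument classifies how the neighbors of that component attach to the path and compares separators arising at different places along the path. Neither step is needed here.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Notation.}
Graphs are finite and simple, and we identify a path with its vertex set.
For a set $A$ of vertices of a graph $F$, we write $N_F(A)$ for the set of vertices outside $A$ with a neighbor in $A$, and $N_F[A]\coloneqq A\cup N_F(A)$.
The set of triangles of a graph $H$ is $T(H)$.
Two vertex sets \emph{touch} if they intersect or are joined by an edge.
A nonempty vertex set is \emph{connected} if it induces a connected subgraph.
We repeatedly use that a connected set which touches $A$ and avoids $N_F(A)$ is contained in $A$.

\paragraph*{Extended strip decompositions.}
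Our terminology agrees with~\cite{Majewski,BMNP}.

\begin{definition}\label{def:esd}
An \emph{extended strip decomposition} $(H,\eta)$ of a graph $F$ consists of a graph $H$, a partition of $V(F)$ into possibly empty parts $\eta(o)$ indexed by $o\in V(H)\cup E(H)\cup T(H)$, and two \emph{interfaces} $\eta(pq,p),\eta(pq,q)\subseteq\eta(pq)$ for each $pq\in E(H)$, subject to the following conditions.
\begin{enumerate}
\item[(a)] For distinct $pq,pr\in E(H)$, all edges between $\eta(pq,p)$ and $\eta(pr,p)$ are present in $F$.
\item[(b)] Any other edge of $F$ between two different parts joins $\eta(p)$ to $\eta(pq,p)$ for some $pq\in E(H)$, or joins $\eta(pqr)$ to $\eta(pq,p)\cap\eta(pq,q)$ for some $pqr\in T(H)$.
\end{enumerate}
The decomposition is \emph{rigid} if all interfaces are nonempty and $\eta(p)\neq\emptyset$ for each isolated vertex $p$ of $H$.
A vertex $v$ of $F$ is \emph{peripheral} if $\eta(pq,p)=\{v\}$ for some $pq\in E(H)$ with $p$ of degree one.
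\end{definition}

In a rigid decomposition, $H$ has $\Oh(|V(F)|)$ vertices and edges.
We use the three-in-a-tree theorem in the following form, as do~\cite{Majewski,BMNP}.\footnote{The statement for connected $F$ implies the general one, by treating the components separately. A component $D$ that avoids $Z$ becomes an isolated vertex of $H$. A component $D$ with $D\cap Z=\{z\}$ becomes an isolated edge $pq$ with $\eta(pq)=D$ and both interfaces equal to $\{z\}$.}

\begin{theorem}[{Chudnovsky and Seymour~\cite[Section~6]{CS}}]\label{thm:tree}
There is a polynomial-time algorithm that takes a graph $F$ and an independent set $Z\subseteq V(F)$ with $|Z|\geq 2$, and returns either an induced tree of $F$ containing at least three vertices of $Z$, or a rigid extended strip decomposition of $F$ in which all vertices of $Z$ are peripheral.
\end{theorem}

\begin{definition}
The \emph{particles} of $(H,\eta)$ are the sets $\eta(p)$ for $p\in V(H)$, the sets $\eta(pqr)$ for $pqr\in T(H)$, and, for each $pq\in E(H)$ with its ends in either order, the sets
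\begin{align*}
A^{\perp}_{pq}&\coloneqq\eta(pq)-(\eta(pq,p)\cup\eta(pq,q)) &&\text{(edge interior)},\\
A^{p}_{pq}&\coloneqq\eta(p)\cup(\eta(pq)-\eta(pq,q)) &&\text{(half-edge)},\\
A^{pq}_{pq}&\coloneqq\eta(p)\cup\eta(q)\cup\eta(pq)\cup\textstyle\bigcup_{r\,:\,pqr\in T(H)}\eta(pqr) &&\text{(full edge)}.
\end{align*}
\end{definition}

The particle $\eta(p)$ of an isolated vertex $p$ is called \emph{trivial}. It has no neighbors and contains no peripheral vertex.
Every other particle is a subset of a full edge particle.

Let $K_p\coloneqq\bigcup_{q\,:\,pq\in E(H)}\eta(pq,p)$ be the union of the interfaces at $p$.
Directly from Definition~\ref{def:esd}, every edge $pq$ of $H$ satisfies
\begin{equation}\label{eq:nbrs}
N_F(A^{p}_{pq})\subseteq (K_p-\eta(pq))\cup\eta(pq,q)
\qquad\text{and}\qquad
N_F(A^{pq}_{pq})\subseteq (K_p\cup K_q)-\eta(pq).
\end{equation}
Moreover, $A^{pq}_{pq}$ is disjoint from $\eta(e)$ for all edges $e\neq pq$, so
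\begin{equation}\label{eq:periph}
\text{if $v\in A^{pq}_{pq}$ is peripheral, then $\eta(pq,p)=\{v\}$ or $\eta(pq,q)=\{v\}$.}
\end{equation}

\section{The result}

Recall the statement to be proved.
\maintheorem*

\subsection{Overview of the Proof}

Let $Y$ consist of the first $t$ vertices of a minimal Gy\'{a}rf\'{a}s path and the $2t+1$ vertices preceding its last vertex $z$.
What remains of the path is $z$ and a middle part $P$ with ends $x$ and $y$.
We delete $N[Y]$ except for $x,y,z$, and apply Theorem~\ref{thm:tree} to these three terminals.
A tree extends through $Y$ to a long claw.
A decomposition without heavy particles is the answer once the terminals are deleted (Lemma~\ref{lem:delete}).
A heavy particle can be reached from $z$ without touching $P$, so at most two vertices of $P$ touch it (Lemma~\ref{lem:three}).
Two further neighborhoods cut the particle off, and the other vertices of $P$ are then not needed to separate the graph.

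\subsection{Proof of Theorem~\ref{thm:main}}

We first check that peripheral vertices can be deleted for free.
The second operation in the proof is a variant of a cleaning step from~\cite{Majewski}.

\begin{lemma}\label{lem:delete}
Let $(H,\eta)$ be a rigid extended strip decomposition of $F$ and let $Z$ be a set of peripheral vertices.
In polynomial time one can find a rigid extended strip decomposition of $F-Z$ in which each particle is a subset of a particle of $(H,\eta)$.
\end{lemma}

\begin{proof}
Remove $Z$ from all sets of the decomposition.
This affects only edges $pq$ with an end $p$ of degree one, and we treat each affected edge once.
If $\eta(pq,q)$ is still nonempty, enlarge $\eta(pq,p)$ to all of $\eta(pq)$; this is allowed because no other edge is incident with $p$.
If $\eta(pq,q)$ is empty, then $\eta(p)\cup\eta(pq)$ has no neighbors in $F-Z$, so we move $\eta(pq)$ into $\eta(p)$ and delete the edge $pq$, which lies in no triangle.
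In both cases, every particle that changes stays within the original $A^{pq}_{pq}$.
All interfaces are now nonempty, and it remains to discard the isolated vertices of $H$ whose sets are empty.
\end{proof}

Call a set \emph{anchored} if it is connected and contains a peripheral vertex.
The next lemma is~\cite[Lemma~6.8]{CPPT}, phrased for connected sets instead of induced paths.

\begin{lemma}\label{lem:three}
In an extended strip decomposition $(H,\eta)$ of $F$, no particle touches three pairwise non-touching anchored sets.
\end{lemma}

\begin{proof}
No anchored set touches a trivial particle, so it suffices to consider a full edge particle $A^{pq}_{pq}$.
An anchored set touching it either meets its neighborhood or is contained in it, and hence meets $K_p\cup K_q$, by~\eqref{eq:nbrs} or~\eqref{eq:periph} respectively.
By the pigeonhole principle, it is enough to show that for every $p\in V(H)$, two non-touching anchored sets $R_1,R_2$ cannot both meet $K_p$.

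Suppose they do.
Distinct interfaces at $p$ are completely joined, so for some edge $pq$,
\begin{equation}\label{eq:both}
\text{both $R_1$ and $R_2$ meet $\eta(pq,p)$, and both avoid $K_p-\eta(pq)$.}
\end{equation}
In particular $|\eta(pq,p)|\geq 2$, so by~\eqref{eq:periph} there is no peripheral vertex in $A^{p}_{pq}$.
If some $R_i$ avoided $\eta(pq,q)$, then by~\eqref{eq:nbrs} and~\eqref{eq:both} it would be contained in $A^{p}_{pq}$, which is impossible for an anchored set.
Thus both sets meet $\eta(pq,q)$, and as they do not touch, \eqref{eq:both} also holds with $p$ and $q$ exchanged.
Now~\eqref{eq:nbrs} gives $R_1\subseteq A^{pq}_{pq}$, although both interfaces of $pq$ have at least two vertices.
This contradicts~\eqref{eq:periph}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call a subset of $V$ \emph{heavy} if its weight exceeds $\wei(V)/2$. Any two heavy sets intersect.
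If we find a set $\cS$ of at most $3t+6$ vertices that touches every heavy connected set, then we are done: the components of $G-N_G[\cS]$, placed on the vertices of an edgeless graph, form the required decomposition.

By Theorem~\ref{thm:gyarfas} we find an induced path $Q$ that touches every heavy connected set. Replace $Q$ by its shortest prefix with this property.
We may assume $|Q|>3t+6$, as otherwise $\cS=Q$ works.
Let $z$ be the last vertex of $Q$.
By minimality, some heavy connected set $C$ does not touch $Q-\{z\}$. Since $C$ touches $Q$, the set $C\cup\{z\}$ is connected.

Cut $Q$ into consecutive pieces
\[
Q\;=\;L_x,\ P,\ L_y,\ m,\ L_z,\ z,
\]
where $L_x,L_y,L_z$ have $t$ vertices each and $m$ is a single vertex.
Let $x$ and $y$ be the first and last vertices of $P$, and put
\[
Y\coloneqq L_x\cup L_y\cup\{m\}\cup L_z,\qquad
Z\coloneqq\{x,y,z\},\qquad
F\coloneqq G-(N_G[Y]-Z).
\]
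Then $|Y|=3t+1$, the set $Z$ is independent, and $F-Z=G-N_G[Y]$.
The graph $F$ contains $C\cup\{z\}$, and it contains $P$ because $Q$ is induced.
The only edges of $G$ between $V(F)$ and $Y$ are the three edges of $Q$ that join $x,y,z$ to ends of $L_x,L_y,L_z$, respectively.
Apply Theorem~\ref{thm:tree} to $F$ and $Z$.

\medskip
\noindent\emph{Case 1: we get an induced tree containing $Z$.}
Adding $L_x,L_y,L_z$ to it gives an induced tree of $G$ with three disjoint pendant paths of $t$ vertices each.
The smallest subtree containing these paths is a subdivided claw whose center lies outside them.
It therefore contains an induced $S_{t,t,t}$, which we return.

\medskip
\noindent\emph{Case 2: we get a decomposition with no heavy particle.}
We return $\cS\coloneqq Y$ and the decomposition of $F-Z=G-N_G[Y]$ given by Lemma~\ref{lem:delete}.

\medskip
\noindent\emph{Case 3: we get a decomposition with a heavy particle $A$.}
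We may assume that $A$ is trivial or is a full edge particle $A^{pq}_{pq}$.
As noted in~\cite[Observation~8]{Majewski}, there is then a set $U$ of at most two vertices with $N_F(A)\subseteq N_F[U]$.
Indeed, if $A$ is trivial, take $U=\emptyset$. Otherwise take a vertex from each interface of $pq$, which rigidity allows, and use~\eqref{eq:nbrs} and Definition~\ref{def:esd}(a).

Let $X\coloneqq P\cap N_F[A]$. We claim that $|X|\leq 2$.
Otherwise the first vertex $a$ and the last vertex $b$ of $X$ along $P$ are distinct and nonadjacent.
Consider the subpath of $P$ from $x$ to $a$, the subpath of $P$ from $b$ to $y$, and the set $C\cup\{z\}$.
These three sets are anchored and pairwise non-touching.
The first two touch $A$ because $a,b\in X$, and the third meets $A$ because $C$ and $A$ are both heavy.
This contradicts Lemma~\ref{lem:three}.

Hence $\cS\coloneqq Y\cup\{z\}\cup X\cup U$ has at most $3t+6$ vertices.
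Suppose that a heavy connected set $B$ of $G$ does not touch $\cS$.
Then $B$ lies in $F$ since $Y\subseteq\cS$, it avoids $N_F(A)$ since $U\subseteq\cS$, and it meets $A$ since both are heavy.
So $B\subseteq A$, and therefore $B$ does not touch $P-X$.
All other vertices of $Q$ belong to $\cS$, so $B$ does not touch $Q$, contrary to the choice of $Q$.
Thus $\cS$ touches every heavy connected set, as required.

\medskip
The algorithm calls Theorems~\ref{thm:gyarfas} and~\ref{thm:tree} at most once each, and all its other steps clearly take polynomial time.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alekseev}
V.~E. Alekseev.
The effect of local constraints on the complexity of determination of the graph independence number.
In \emph{Combinatorial-Algebraic Methods in Applied Mathematics}, pages 3--13, 1982.

\bibitem{Bacso}
G.~Bacs\'{o}, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, Zs.~Tuza, and E.~J. van Leeuwen.
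Subexponential-time algorithms for maximum independent set in $P_t$-free and broom-free graphs.
\emph{Algorithmica}, 81(2):421--438, 2019.

\bibitem{BMNP}
R.~Bourneuf, J.~Masa\v{r}\'{i}kov\'{a}, W.~Nadara, and M.~Pilipczuk.
Graphs with no long claws: An improved bound for the analog of the Gy\'{a}rf\'{a}s' path argument.
In \emph{MFCS 2025}, LIPIcs 345, article 28. arXiv:2501.13907.

\bibitem{CCLMS}
M.~Chudnovsky, J.~Codsi, D.~Lokshtanov, M.~Milani\v{c}, and V.~Sivashankar.
Tree independence number V. Walls and claws.
arXiv:2501.14658, 2025.

\bibitem{CPPT}
M.~Chudnovsky, Ma.~Pilipczuk, Mi.~Pilipczuk, and S.~Thomass\'{e}.
Quasi-polynomial time approximation schemes for the Maximum Weight Independent Set problem in $H$-free graphs.
\emph{SIAM Journal on Computing}, 2024. Lemma numbers refer to arXiv:1907.04585.

\bibitem{CR}
M.~Chudnovsky and P.~Rz\k{a}\.{z}ewski.
Max Weight Independent Set in graphs with no long claws nor large induced bicliques.
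arXiv:2611.00411, 2026.

\bibitem{CS}
M.~Chudnovsky and P.~Seymour.
The three-in-a-tree problem.
\emph{Combinatorica}, 30(4):387--417, 2010.

\bibitem{GL}
P.~Gartland and D.~Lokshtanov.
Independent set on $P_k$-free graphs in quasi-polynomial time.
In \emph{FOCS 2020}.

\bibitem{GLMPPR}
P.~Gartland, D.~Lokshtanov, T.~Masa\v{r}\'{i}k, Ma.~Pilipczuk, Mi.~Pilipczuk, and P.~Rz\k{a}\.{z}ewski.
Maximum Weight Independent Set in graphs with no long claws in quasi-polynomial time.
In \emph{STOC 2024}. arXiv:2305.15738.

\bibitem{Gyarfas}
A.~Gy\'{a}rf\'{a}s.
Problems from the world surrounding perfect graphs.
\emph{Zastosowania Matematyki}, 19:413--441, 1987.

\bibitem{Majewski}
K.~Majewski, T.~Masa\v{r}\'{i}k, J.~Novotn\'{a}, K.~Okrasa, M.~Pilipczuk, P.~Rz\k{a}\.{z}ewski, and M.~Soko\l{}owski.
Max Weight Independent Set in graphs with no long claws: An analog of the Gy\'{a}rf\'{a}s' path argument.
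In \emph{ICALP 2022}, LIPIcs 229, article 93. arXiv:2203.04836.

\end{thebibliography}
\end{document}
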